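# Orthonormal Bases in Local Unitary Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract** *For any number of factors, the orbit of a unit vector of $\ell^2\otimes\dots\otimes\ell^2$ under the unitaries $U_1\otimes\dots\otimes U_n$ contains an orthonormal basis. The same is true in $\mathbf C^D\otimes\mathbf C^m$ as soon as $D\ge 20m^2$.*

## Introduction

Hilbert spaces are complex and separable. A *system* is a tensor product $\mathcal H_1\otimes\dots\otimes\mathcal H_n$, a *state* is a unit vector, and a *local unitary* is an operator $U_1\otimes\dots\otimes U_n$ with each $U_j$ unitary. A state is *locally encodable* if its orbit under the local unitaries contains an orthonormal basis. In other words, it belongs to a basis whose members are all entangled in exactly the same way. We call a system *universal* if all its states are locally encodable.

The question of universality goes back to Tanaka, Markham and Murao [9]. With three or more finite dimensional factors the answer is often negative. Eisfeld, Kampermann and Wyderka [4] proved that $\ell^2\otimes\ell^2$ is universal, and they list the case of $n\ge3$ infinite dimensional factors as unknown. Our main result settles it:

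> *For every $n$, every state of $\ell^2\otimes\dots\otimes\ell^2$ ($n$ factors) is locally encodable.*

We also show that $\mathbf C^D\otimes\mathbf C^m$ is universal whenever $D\ge20m^2$. For each $m$, this leaves only finitely many values of $D$ undecided.

Section 1 reviews earlier work and establishes three facts about finite dimensional pieces of a state. Both theorems are proved in Section 2.

## 1. Properties of orbits and restrictions

Pimpel, Renner and Tavakoli [7] showed that $\mathbf C^d\otimes\mathbf C^d$ is universal for $d=2,4,8$, and conjectured that $(\mathbf C^2)^{\otimes4}$ is not. Pauwels and Gühne [6] proved this conjecture, while Song and Zong [8] showed that $(\mathbf C^2)^{\otimes3}$ is universal. By [4], a system of finite dimensions $d_1,\dots,d_n\ge2$ is not universal when $\sum d_j^2<\prod d_j+n$. Hence, apart from three qubits, no system $(\mathbf C^d)^{\otimes n}$ with $d\ge 2$ and $n\ge3$ is universal.

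For $\mathbf C^D\otimes\mathbf C^m$ with $D\ge m$, universality is expected in general. It is obtained in [4] in three cases: $m\in\{2,4,8\}$; $m=3$ and $D\neq5$; and $\varrho(D)\ge m$, where $\varrho$ is the Hurwitz–Radon number. The last condition forces $D$ to be divisible by a power of two which is exponential in $m$. The result of [4] on $\ell^2\otimes\ell^2$ also rests on Hurwitz–Radon matrices, together with the Schmidt decomposition, which is not available for three factors.

Inner products are linear in the second variable, and $f^*$ is the functional $\langle f,\cdot\rangle$. We write $P_E$ for the projection onto a subspace $E$. For $\chi\in E$ we write $E\ominus\chi$ for $E\ominus\mathbf C\chi$, so that $E\ominus0=E$.

We fix a state $\psi$ of
$$
\mathcal H=\mathcal H_1\otimes\dots\otimes\mathcal H_n\otimes\mathcal K ,
$$
where $n\ge1$, each $\mathcal H_j$ is infinite dimensional and $1\le\dim\mathcal K<\infty$. We also fix a group $G$ of unitaries on $\mathcal K$. The *slices* of $\psi$ are the vectors
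$$
(f_1^*\otimes\dots\otimes f_n^*\otimes g)\psi\in\mathcal K,\qquad f_j\in\mathcal H_j,\quad g\in G .
$$
Throughout this section we assume:

**(S)** *Every nonzero slice belongs to an orthogonal basis of $\mathcal K$ consisting of slices.*

The result stated in the introduction corresponds to $\mathcal K=\mathbf C$, where (S) is automatic.

A *local map* is a tuple $L=(L_1,\dots,L_n,g)$, where $L_j$ is a finite rank operator on $\mathcal H_j$ and $g\in G$. The vector
$$
L\psi=(L_1\otimes\dots\otimes L_n\otimes g)\psi
$$
is called a *restriction*. If all the $L_j$ are partial isometries and $L\psi\ne0$, we call $L$ a *truncation*.

A *box* is a subspace $E=E_1\otimes\dots\otimes E_n\otimes\mathcal K$ with $1\le\dim E_j<\infty$. We say that $L$ *maps into* $E$ if $\operatorname{ran}L_j\subset E_j$ for all $j$. Every restriction lying in $E$ comes from a local map into $E$, since $L_j$ may be replaced by $P_{E_j}L_j$.

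A finite dimensional subspace is *good* if it has an orthogonal basis of restrictions. The zero subspace is good, and so is a finite orthogonal sum of good subspaces.

**Proposition 1.** *Let $E$ be a box.*

(1) *If $\chi\in E$ is a restriction, then $E\ominus\chi$ is good. In particular $E$ is good.*

(2) *If $E'\supset E$ is a box, then $E'\ominus E$ is good.*

**Proof.** We prove (1) by induction on $\dim E$. Suppose first that $E_j=\mathbf Cx_j$ for all $j$. A local map into $E$ then has factors $L_j=x_jf_j^*$. So the restrictions in $E$ are exactly the vectors $x_1\otimes\dots\otimes x_n\otimes\varphi$ with $\varphi$ a slice. Nonzero slices exist because $\psi\neq0$, and (S) gives the assertion whether or not $\chi=0$.

Otherwise, split some $E_j$ into two nonzero orthogonal subspaces. This splits $E$ into two boxes $B\oplus B'$, and $\chi$ into $\beta+\beta'$. Every linear combination of $\beta$ and $\beta'$ is a restriction, being the image of $\chi$ under an operator acting on the $j$th factor alone. Moreover
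$$
E\ominus\chi=(B\ominus\beta)\oplus(B'\ominus\beta')\oplus\mathbf C\big(\|\beta'\|^2\beta-\|\beta\|^2\beta'\big),
$$
also when $\beta$ or $\beta'$ vanishes. The induction hypothesis applies to the first two summands.

Assertion (2) follows, since $E'\ominus E$ is a finite orthogonal sum of boxes. $\diamondsuit$

The next proposition absorbs a given vector by mixing it with many auxiliary ones through a unitary matrix. Devices of this kind are known: see Ovsepian and Pełczyński [5] and Bourgain [1]. In Bourin's work on block diagonals [2], as here, the auxiliary pieces are adjusted so that the average is exactly the prescribed object.

**Proposition 2.** *Let $L$ map into a box $E$, with $\chi=L\psi\ne0$. Fix $j\le n$ and a finite dimensional subspace $Q_j\subset\mathcal H_j$. Then there exist a box $E'\supset E$ and local maps $L^0,\dots,L^{N-1}$ into $E'$ such that:*

(1) *$L^k$ differs from $L$ only in its $j$th factor, which is a partial isometry whose initial space contains $Q_j$;*

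(2) *the vectors $L^k\psi$ are nonzero and mutually orthogonal, and their span $S$ contains $\chi$;*

(3) *$\mathbf C\chi\oplus(E'\ominus E)=S\oplus R'$ for some good subspace $R'$.*

**Proof.** Let $\chi(X)$ be the vector obtained from $L\psi$ on replacing $L_j$ by a bounded operator $X$. It depends linearly on $X$, and
$$
\langle\chi(X),\chi(Y)\rangle=\ell(X^*Y),\qquad\text{where}\quad \ell(Z)=\langle\chi(I),\chi(Z)\rangle .
$$
The functional $\ell$ is positive. Let $P$ be the projection onto $Q_j+\operatorname{ran}L_j^*$. Then $\ell(P)>0$, because $0<\ell(L_j^*L_j)\le\|L_j\|^2\ell(P)$. For $N\ge2$ large enough, some positive multiple $X_0$ of $L_j$ satisfies
$$
\ell(X_0^*X_0)=\ell(P)/N,\qquad X_0^*X_0\le P .
$$
Choose partial isometries $J_1,\dots,J_{N-1}$ with initial projection $P$, whose ranges $F_1,\dots,F_{N-1}$ are orthogonal to each other and to $E_j$. Put
$$
X_s=(N-1)^{-1/2}J_s\,(P-X_0^*X_0)^{1/2},\qquad 1\le s\le N-1 .
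$$
The operators $X_0,\dots,X_{N-1}$ have orthogonal ranges, and
$$
\sum_{s=0}^{N-1}X_s^*X_s=P,\qquad \ell(X_s^*X_s)=\ell(P)/N\quad\text{for all }s.
$$
With $\omega=e^{2\pi\mathrm i/N}$, let the $j$th factor of $L^k$ be
$$
A_k=\sum_{s=0}^{N-1}\omega^{ks}X_s .
$$
Then $A_k^*A_k=P$, which is (1).

The vectors $\chi(X_s)$ are orthogonal and have the same nonzero norm. Hence the vectors $L^k\psi=\sum_s\omega^{ks}\chi(X_s)$ form another orthogonal basis of their span. As $\chi(X_0)$ is a nonzero multiple of $\chi$, we get (2).

Finally, let $B_s$ be the box obtained from $E$ on replacing $E_j$ by $F_s$. Then $E'=E\oplus B_1\oplus\dots\oplus B_{N-1}$ is a box into which every $L^k$ maps, and (3) holds with
$$
R'=\bigoplus_{s=1}^{N-1}\big(B_s\ominus\chi(X_s)\big).
$$
This subspace is good by Proposition 1. $\diamondsuit$

**Proposition 3.** *Let $R$ be a good subspace of a box $E$, and let $Q$ be any box. There exist a box $E'\supset E$ and finitely many truncations $V^i$ into $E'$ such that:*

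(1) *the initial space of $V^i_j$ contains $Q_j$ for all $i,j$;*

(2) *the vectors $V^i\psi$ are mutually orthogonal, and their span $S$ contains $R$;*

(3) *$R\oplus(E'\ominus E)=S\oplus R'$ for some good subspace $R'$.*

**Proof.** Consider a box $E'\supset E$ together with a finite list of local maps into $E'$, whose vectors are nonzero and satisfy (2) and (3). An orthogonal basis of $R$ made of restrictions provides such a list, with $E'=E$ and $R'=0$.

Take one member of the list, with vector $\chi$, and apply Proposition 2 to it in the box $E'$. We obtain a box $E''$, new local maps whose vectors span a space $S'\ni\chi$, and a good subspace $R''$. Then
$$
R\oplus(E''\ominus E)=(S\ominus\chi)\oplus R'\oplus\mathbf C\chi\oplus(E''\ominus E')=\big((S\ominus\chi)\oplus S'\big)\oplus(R'\oplus R'').
$$
So (2) and (3) are preserved when the chosen member is replaced by the new local maps.

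Do this with $j=1$ for each member of the initial list, then with $j=2$ for each member of the resulting list, and so on up to $j=n$. The $j$th round changes only $j$th factors. The final list therefore consists of truncations and satisfies (1). $\diamondsuit$

## 2. The encoding theorem

We keep the notation of Section 1.

**Theorem 1.** *If the state $\psi$ satisfies* (S), *then $\mathcal H$ has an orthonormal basis consisting of vectors*
$$
(U_1\otimes\dots\otimes U_n\otimes g)\psi,
$$
*where each $U_j$ is a unitary on $\mathcal H_j$ and $g\in G$.*

**Proof.** A *stage* $(E;V^1,\dots,V^p)$ consists of a box $E$ and $p\ge0$ truncations into $E$, subject to two conditions. The vectors $V^i\psi$ must be mutually orthogonal, and the *remainder* $E\ominus\operatorname{span}\{V^i\psi\}$ must be good.

A stage $(F;W^1,\dots,W^q)$ *extends* this one if $F\supset E$, $q\ge p$, and for each $i\le p$:

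- $W^i$ and $V^i$ have the same component in $G$;
- $W^i_j$ agrees with $V^i_j$ on the initial space of $V^i_j$, for all $j$;
- $P_EW^i\psi=V^i\psi$.

This relation is transitive. The theorem reduces to the following problem.

**[P]** Given a stage $(E;V^1,\dots,V^p)$ and a box $Q$, construct an extension $(F;W^1,\dots,W^q)$ such that:

(i) for $i\le p$ and all $j$, both the initial space and the range of $W^i_j$ contain $Q_j$;

(ii) $Q\subset\operatorname{span}\{W^1\psi,\dots,W^q\psi\}$, and $\|W^i\psi\|\ge\|P_Q\psi\|$ for all $i\le q$.

Assume that [P] is solved. Choose boxes $Q^1\subset Q^2\subset\cdots$ with $\bigcup_tQ^t_j$ dense in $\mathcal H_j$ for each $j$. By Proposition 1, a box with no truncations is a stage. Starting from one, apply [P] successively with $Q^1,Q^2,\dots$, and denote the stages obtained by $(E^t;V^{1,t},\dots,V^{p_t,t})$.

Fix an index $i$ which occurs in this process. By (i), the contractions $V^{i,t}_j$ are eventually constant and norm preserving on each vector of $\bigcup_tQ^t_j$. They therefore converge strongly to an isometry $U^i_j$. This isometry agrees with each $V_j^{i,t}$ on the initial space of the latter, so by (i) its range is dense. Thus $U^i_j$ is unitary. If $g_i$ denotes the common component of the $V^{i,t}$ in $G$, then
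$$
\psi_i=(U^i_1\otimes\dots\otimes U^i_n\otimes g_i)\psi=\lim_{t\to\infty}V^{i,t}\psi .
$$
The $\psi_i$ are unit vectors. They are mutually orthogonal, since this holds at each stage. By the definition of an extension, $P_{E^t}\psi_i=V^{i,t}\psi$ for $i\le p_t$.

Let $h\in Q^s$ and $t\ge s$. By (ii), $h$ lies in the span of the orthogonal vectors $V^{i,t}\psi\in E^t$, and each of these has norm at least $\|P_{Q^t}\psi\|$. Hence
$$
\sum_i|\langle\psi_i,h\rangle|^2\ \ge\ \sum_{i\le p_t}|\langle V^{i,t}\psi,h\rangle|^2\ \ge\ \|P_{Q^t}\psi\|^2\|h\|^2 .
$$
The right side tends to $\|h\|^2$, so $h$ belongs to the closed span of the $\psi_i$. Such vectors $h$ are dense, and $\{\psi_i\}$ is an orthonormal basis.

It remains to solve [P]. Condition (i) comes from three elementary extensions, and condition (ii) from Proposition 3.

### *1. Three elementary extensions*

Let $(E;V^1,\dots,V^p)$ be a stage with remainder $R$. In b) and c), $V$ is one of the $V^i$ and $j\le n$ is fixed. The other truncations, and the other factors of $V$, are left unchanged.

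a) *Enlarging the box.* We may replace $E$ by any box $E'\supset E$. The new remainder $R\oplus(E'\ominus E)$ is good by Proposition 1.

b) *Enlarging an initial space.* Let $e$ be a unit vector orthogonal to the initial space of $V_j$. Choose a unit vector $x\perp E_j$, and let $W$ be obtained from $V$ on replacing $V_j$ by the partial isometry $V_j+xe^*$. Let $B$ be the box obtained from $E$ on replacing $E_j$ by $\mathbf Cx$.

Then $W\psi=V\psi+\chi$, where $\chi$ is a restriction lying in $B$. In particular $P_EW\psi=V\psi$, and $W\psi$ is orthogonal to the vectors of the other truncations. In the box $E\oplus B$, the new remainder is
$$
R\oplus(B\ominus\chi)\oplus\mathbf C\big(\|\chi\|^2V\psi-\|V\psi\|^2\chi\big).
$$
The last vector is a restriction, with $j$th factor $\|\chi\|^2V_j-\|V\psi\|^2xe^*$. So this remainder is good by Proposition 1, and we have an extension in which the initial space has gained $e$.

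c) *Enlarging a range.* Let $y\in E_j$ be a unit vector orthogonal to the range of $V_j$. The map
$$
e\longmapsto(V_1\otimes\dots\otimes V_{j-1}\otimes ye^*\otimes V_{j+1}\otimes\dots\otimes V_n\otimes g)\psi
$$
is conjugate linear from $\mathcal H_j$ into the finite dimensional space $E$. Its kernel has finite codimension, so it contains a unit vector $e$ orthogonal to the initial space of $V_j$. Replacing $V_j$ by the partial isometry $V_j+ye^*$ changes neither $V\psi$ nor the remainder. We have an extension in which the range has gained $y$.

### *2. Condition* (i) *of problem* [P]

By a), we may assume that $Q\subset E$. For each $i\le p$ and each $j$, finitely many applications of b) make the initial space of $V_j^i$ contain $Q_j$. Since $\operatorname{ran}V^i_j+Q_j$ lies in the $j$th factor of the current box, finitely many applications of c) then make the range contain $Q_j$. This gives an extension satisfying (i), with the same number $p$ of truncations.

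### *3. Conditions* (i) *and* (ii) *together*

Let $(E;W^1,\dots,W^p)$ be the stage just obtained, with remainder $R$. Apply Proposition 3 to $R$, $E$ and $Q$. Denote the resulting box by $F$ and the resulting truncations by $W^{p+1},\dots,W^q$.

The new vectors lie in $R\oplus(F\ominus E)$, so they are orthogonal to the old ones. The orthogonal complement in $F$ of all $q$ vectors is the good subspace $R'$. Thus $(F;W^1,\dots,W^q)$ is a stage. It extends the previous one and still satisfies (i).

The span of the new vectors contains $R$, so the span of all $q$ vectors contains $E$, and hence $Q$. Finally, for every $i\le q$ and every $j$, the initial projection $P^i_j$ of $W^i_j$ dominates $P_{Q_j}$. Therefore
$$
\|W^i\psi\|=\|(P^i_1\otimes\dots\otimes P^i_n\otimes I)\psi\|\ge\|P_Q\psi\| .
$$
This is (ii), and the theorem is proved. $\diamondsuit$

**Corollary 1.** *A system with at most one finite dimensional factor is universal. More generally, a system is universal if its finite dimensional factors form a universal system.*

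**Proof.** We may assume that some factor is infinite dimensional. Let $\mathcal K$ be the product of the finite dimensional factors, with $\mathcal K=\mathbf C$ if there are none, and let $G$ be its group of local unitaries. A single factor is obviously universal. So in all cases a nonzero slice $\varphi$ has an orthogonal basis $\{g_i\varphi\}$ in its orbit. Then $\{g_1^{-1}g_i\varphi\}$ is an orthogonal basis of slices containing $\varphi$, and (S) holds. $\diamondsuit$

In particular, every non-encodable state of [4] or [6] becomes encodable once all parties but one adjoin an infinite dimensional ancilla in a fixed pure state.

**Corollary 2.** *In any system with at least one infinite dimensional factor, an open dense set of states is locally encodable, by unitaries which act trivially on the finite dimensional factors.*

**Proof.** Take $\mathcal K$ as above and $G=\{I\}$, and put $d=\dim\mathcal K$. Fix orthonormal vectors $e_1,\dots,e_d\in\mathcal H_1$ and unit vectors $f_j\in\mathcal H_j$ for $j\ge2$. The determinant of the $d$ slices $(e_i^*\otimes f_2^*\otimes\dots\otimes f_n^*\otimes I)\psi$ is a nonzero homogeneous polynomial in finitely many coordinates of $\psi$. It is therefore nonzero on an open dense set of states. For these states every vector of $\mathcal K$ is a slice, so (S) holds. $\diamondsuit$

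For two factors, a large finite dimension is enough.

**Theorem 2.** *If $D\ge20m^2$, then $\mathbf C^D\otimes\mathbf C^m$ is universal. Equivalently, the $D\times m$ matrices have a Hilbert–Schmidt orthonormal basis whose members all have the singular values of any given matrix of Hilbert–Schmidt norm one. For even $m$ it suffices that $D\ge4m(m-1)$.*

**Proof.** We may assume $m\ge2$. Let $\{x_r\}$ be the standard basis of $\mathbf C^D$, and call its indices *rows*. For $\xi=\sum_rx_r\otimes y_r$, put $\rho(\xi)=\sum_ry_ry_r^*$. By the singular value decomposition, two states lie in the same orbit exactly when their operators $\rho$ have the same eigenvalues.

Fix $\lambda=(\lambda_0,\dots,\lambda_{m-1})$, nonnegative with sum $1$ and with $\lambda_0$ largest. We need an orthonormal basis on which $\rho$ always has eigenvalues $\lambda$.

If $\xi_1,\dots,\xi_k$ are unit vectors supported on disjoint sets of rows, then $\rho(\sum c_r\xi_r)=\sum|c_r|^2\rho(\xi_r)$. Taking the coefficients from the Fourier matrix gives:

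$(*)$ *The span of $\xi_1,\dots,\xi_k$ has an orthonormal basis on which $\rho$ is constantly $\frac1k\sum_r\rho(\xi_r)$.*

*A family of unitaries.* We use the classical round-robin involutions $\sigma_1,\dots,\sigma_{m-1}$ of a set with $m$ elements.

- For odd $m$, the set is $\mathbf Z_m$ and $\sigma_c(a)=c-a$.
- For even $m$, the set is $\mathbf Z_{m-1}\cup\{\infty\}$. The involution $\sigma_c$ exchanges $\infty$ with the solution of $2a=c$, and $\sigma_c(a)=c-a$ at the other points.

Index an orthonormal basis $\{e_a\}$ of $\mathbf C^m$ by this set, and put $p_a=e_ae_a^*$. The weights $\lambda_c$ will be carried by two-term vectors with cancelling phases, a device familiar from the "spectral tetris" construction of frames [3].

Let $k\ge\kappa:=4m(m-1)$. Put $k_c=\lfloor k\lambda_c\rfloor+2$ for $1\le c<m$, and $k_0=k-\sum_{c\ge1}k_c$. Since $\lambda_0\ge1/m$,
$$
k_0\ \ge\ k\lambda_0-2(m-1)\ \ge\ k\lambda_0/2. \tag{1}
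$$
Split $\{1,\dots,k\}$ into intervals $\Lambda_0,\dots,\Lambda_{m-1}$ with $k_0,\dots,k_{m-1}$ elements. For $r\in\Lambda_0$ put $T_r=I$.

For $c\ge1$, choose $\theta_c$ with $k_c\sin^2\theta_c=k\lambda_c$, and let $\zeta_c=e^{2\pi\mathrm i/k_c}$. Order each 2-cycle $(a,b)$ of $\sigma_c$ once and for all. For $r\in\Lambda_c$, define a self-adjoint unitary $S_r$ by $S_re_a=\zeta_c^{r}e_b$ and $S_re_b=\zeta_c^{-r}e_a$ on these cycles, and by $S_re_a=e_a$ at a fixed point. Then
$$
T_r=\cos\theta_c\,I+\mathrm i\sin\theta_c\,S_r
$$
is unitary. As $k_c\ge2$, we have $\sum_{r\in\Lambda_c}\zeta_c^{\pm r}=0$, and so
$$
\sum_{r\in\Lambda_c}T_rp_aT_r^*=(k_c-k\lambda_c)\,p_a+k\lambda_c\,p_{\sigma_c(a)}
$$
for every $a$. Summing over all the intervals gives
$$
\frac1k\sum_{r=1}^kT_rp_aT_r^*=\lambda_0p_a+\sum_{c=1}^{m-1}\lambda_c\,p_{\sigma_c(a)}. \tag{2}
$$

*Even $m$.* Take $k=D$. The vectors $x_r\otimes T_re_a$ form an orthonormal basis. For each $a$, the points $a,\sigma_1(a),\dots,\sigma_{m-1}(a)$ are distinct, so the operator (2) has eigenvalues $\lambda$. Applying $(*)$ for each fixed $a$ finishes this case.

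*Odd $m$.* For $a=0$, the operator (2) again has eigenvalues $\lambda$. For $a\ne0$, with indices read modulo $m$, it equals
$$
(\lambda_0+\lambda_{2a})\,p_a+\sum_{c\ne0,2a}\lambda_c\,p_{c-a}. \tag{3}
$$
The projection $p_{-a}$ is absent from (3), and we must move the weight $\lambda_{2a}$ from $p_a$ to it. We first do so for $D=qk$, where $q\in\{2,3\}$.

Let $O$ fix $e_0$ and rotate each plane $\operatorname{span}\{e_a,e_{-a}\}$, $1\le a\le(m-1)/2$, by the angle $\pi/q$. Then
$$
\sum_{s=0}^{q-1}O^sp_aO^{-s}=\frac q2\,(p_a+p_{-a}),\qquad a\ne0, \tag{4}
$$
and the right side commutes with $O$. Index the rows by pairs $(s,r)$ with $0\le s<q$ and $1\le r\le k$. The vectors
$$
u(s,r,a)=x_{s,r}\otimes O^sT_re_a
$$
form an orthonormal basis.

If $a\ne0$ and $r\in\Lambda_0\cup\Lambda_{2a}$, then $T_re_a$ is a unimodular multiple of $e_a$. For these pairs $(r,a)$, put
$$
v(s,r,a)=u(s,r,a)+\frac{z_a-1}{q}\sum_{s'=0}^{q-1}u(s',r,a),
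$$
where $z_a$ is a number of modulus one to be chosen. This is a unitary change of the $q$ vectors involved. For all other pairs, put $v(s,r,a)=u(s,r,a)$. The vectors $v(s,r,a)$ again form an orthonormal basis.

Let $\beta_a=|z_a-1|^2/q^2$ and $\tau_a=q\beta_a/2$. In a modified vector, the coefficient of $u(s,r,a)$ has squared modulus $1-(q-1)\beta_a$, and the other coefficients have squared modulus $\beta_a$. By (4),
$$
\rho\big(v(s,r,a)\big)=(1-q\beta_a)\,O^sp_aO^{-s}+\tau_a(p_a+p_{-a})
=O^s\big((1-\tau_a)p_a+\tau_ap_{-a}\big)O^{-s}.
$$
As $z_a$ runs over the unit circle, $\tau_a$ takes every value in $[0,2/q]\supset[0,2/3]$. By (1), $k_0+k_{2a}\ge\frac32k\lambda_{2a}$. We may therefore choose $z_a$ so that
$$
(k_0+k_{2a})\,\tau_a=k\lambda_{2a}.
$$
Together with (3), this gives, for $a\neq0$,
$$
\frac1k\sum_{r=1}^k\rho\big(v(s,r,a)\big)=O^s\Big(\lambda_0p_a+\lambda_{2a}p_{-a}+\sum_{c\ne0,2a}\lambda_c\,p_{c-a}\Big)O^{-s}.
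$$
The $m$ projections in parentheses are distinct, so this operator has eigenvalues $\lambda$. The same is true of the corresponding average for $a=0$. For fixed $(s,a)$, the $k$ vectors $v(s,r,a)$ are supported on disjoint sets of rows. Hence $(*)$ yields the required basis for $D=2k$ and for $D=3k$, whenever $k\ge\kappa$.

Finally, as observed in [4], bases for $D_1$ and $D_2$ placed on disjoint sets of rows give a basis for $D_1+D_2$. Let $D\ge20m^2$, so that $D\ge5\kappa+3$. If $D$ is even, then $D=2k$ with $k\ge\kappa$. If $D$ is odd, then $D=3(\kappa+1)+2k$ with $k\ge\kappa$. $\diamondsuit$

Two questions remain. Theorem 2 does not cover small values of $D\ge m$, such as the case $\mathbf C^5\otimes\mathbf C^3$ singled out in [4]. Also, some hypothesis like (S) is needed in Theorem 1: if $G$ is trivial and $\dim\mathcal K\ge2$, the orbit of a product vector is not even total. When $G$ is the full local unitary group of a non-universal system, we do not know whether exceptions to Corollary 2 occur. The first test is $x\otimes\varphi\in\ell^2\otimes(\mathbf C^2)^{\otimes4}$, with $\varphi$ a non-encodable state from [6].
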